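\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Wb}{\mathbf W}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Euclidean kernel matrices in high dimension]{Spectrum of Euclidean kernel matrices and nearest neighbor graphs from high-dimensional point clouds}
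\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting spectrum of a Euclidean random matrix whose kernel varies on the scale at which high-dimensional distances fluctuate. This is the regime of neighborhood graphs, nearest neighbor graphs and Gaussian kernels with small bandwidth. It was understood for inner-product kernels but not for distance kernels, where the norms of the points matter as much as their inner products. We allow any polynomial relation between the sample size $n$ and the dimension $p$, a general bounded covariance, and entries with four moments. The bulk converges to a law given by a functional equation, and this law depends on the fourth moment. We also describe the outlying eigenvalues at every scale $np^{-k/2}$. As a special case, the known laws for inner-product kernels extend to general covariance and to entries with two moments.
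\end{abstract}

\maketitle

\section{Introduction}

Graph-based methods such as eigenmaps \cite{BN} and diffusion maps \cite{CL} start from a point cloud $\{x_i\}_{i=1}^n\subset\R^p$ and apply a function to its pairwise distances. For random points the result is a Euclidean random matrix \cite{MPZ}. Its spectrum is well understood when $p$ is fixed \cite{KG}. For high-dimensional noise, the squared distances are of order $p$ and differ from one another only by $O(\sqrt p)$. A kernel that is smooth on the scale $p$ can then be linearized, and the Marchenko--Pastur law appears \cite{EK1,Bo,DV,DW}.

Many constructions used in practice cannot be linearized. A neighborhood graph whose radius is a quantile of the distances has a jump inside the window of width $\sqrt p$, and so does a nearest neighbor graph. For kernels of the \emph{inner product}, this regime was solved by Cheng and Singer \cite{CS}, who close their paper by asking about other types of kernels. On the sphere or the hypercube, distances and inner products are interchangeable. For other data they are not, since $\|x_i\|^2$ and $x_i^\top x_j$ fluctuate on the same scale. To our knowledge, the limiting spectrum of such distance kernels has remained open even for standard Gaussian points with $n\asymp p$. This paper determines it for every polynomial scaling.

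\subsection{Mathematical setup}\label{sec:setup}
Let $\xi_1,\dots,\xi_n\in\R^p$ have i.i.d.\ entries from a fixed law with mean $0$ and variance $1$, and put
\[
y_i=\Sigma^{1/2}\xi_i,\qquad s_{ij}=y_i^\top y_j/\sqrt p .
\]
The matrix $\Sigma\succeq0$ is deterministic, with $\|\Sigma\|=O(1)$ and $\tr\Sigma^2=p$. Its empirical spectral distribution (ESD) converges to a law $\rho$. We write $\rho_k$ for the law of a product of $k$ independent samples from $\rho$, with $\rho_0=\delta_1$.

Put $B_k=\binom pk$. We let $n,p\to\infty$ so that, for an integer $\ell\ge1$,
\begin{equation}\label{eq:scaling}
n/B_{\ell-1}\to\infty,\qquad n/B_\ell\to\gamma\in[0,\infty).
\end{equation}
Every sequence with $n\le p^{O(1)}$ has a subsequence of this form.

Each point carries a \emph{label} $u_i\in\R^q$, with $q$ fixed. The pairs $(\xi_i,u_i)$ are i.i.d., and the law of $u_1$ converges weakly to some $\mu$. \emph{The label may depend on $\xi_i$ in an arbitrary way.} Let $\Lambda=\mu\otimes\mu\otimes\mathcal N(0,1)$. A \emph{profile} is a real function $F\in L^2(\Lambda)$ with $F(u,v,s)=F(v,u,s)$.

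\begin{definition}\label{def:adm}
A symmetric random matrix $\Wb\in\R^{n\times n}$ with zero diagonal is \emph{admissible with profile $F$} if
\begin{enumerate}
\item $F$ is continuous at $\Lambda$-almost every point;
\item the law of $(\Wb(i,j),\xi_i,u_i,\xi_j,u_j)$ is the same for all $i\ne j$;
\item $\Wb(1,2)-F(u_1,u_2,s_{12})\to0$ in probability, and $\Wb(1,2)^2$ is uniformly integrable over large $n$.
\end{enumerate}
\end{definition}

\subsection{Relationship with distance kernels}
Let $r_i=(\|y_i\|^2-\tr\Sigma)/\sqrt p$. Then
\begin{equation}\label{eq:split}
\frac{\|y_i-y_j\|^2-2\tr\Sigma}{\sqrt p}=r_i+r_j-2s_{ij}.
\end{equation}
A kernel $f$ of the left side therefore has the profile $f(u+v-2s)$, with the label $u_i=r_i$. This label is a function of $\xi_i$, which is why dependence must be allowed. Further coordinates of the label can hold a low-dimensional signal. Moreover, $\Wb(i,j)$ may depend on the whole sample, as it does in a nearest neighbor graph.

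\subsection{Some related works}
El Karoui \cite{EK1} linearized smooth kernel matrices when $n\asymp p$. Bordenave \cite{Bo} and Do and Vu \cite{DV} weakened his assumptions. Signal-plus-noise clouds were treated by El Karoui \cite{EK2} and by Ding and Wu \cite{DW}; the latter study the Gaussian kernel with $n\asymp p$ and bandwidth at least of order $p$.

For $f(s_{ij})$ with Gaussian data and $n\asymp p$, Cheng and Singer \cite{CS} used a Hermite expansion to find the limit. It is the free additive convolution of a semicircle law and an affine image of a Marchenko--Pastur law. Do and Vu \cite{DV} proved its universality. Lu and Yau \cite{LY} treated $n\asymp p^\ell$ on the sphere; see also \cite{GMMM,Mi}. The closest result to ours is that of Dubova, Lu, McKenna and Yau \cite{DLMY}, which covers inner-product kernels for $\Sigma=I$ and i.i.d.\ entries with all moments. Pandit, Wang and Zhu \cite{PWZ} allow a general covariance for smooth inner-product kernels with $\ell=2$. Cao and Zhu \cite{CZ} study sparse geometric graphs on the sphere. In none of these limits does the fluctuation $r_i$ survive. A related idea, keeping a low-dimensional component and making only the remainder Gaussian, is used for random features in \cite{WHLFM}.

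\subsection{An overview of our results}
Theorem \ref{thm:bulk} gives the limiting ESD of $n^{-1/2}\Wb$ for every admissible matrix. The scalar equation of \cite{CS,LY,DLMY} is replaced by an equation for a function of the label. Theorem \ref{thm:out} describes the $\ell$ layers of eigenvalues above the bulk. Section \ref{sec:II} applies both theorems to distance kernels and nearest neighbor graphs.

Our starting point is the idea of Ding and Wu \cite{DW}. They write an affinity matrix as a Hadamard product of a kernel matrix in a low-dimensional variable and a noise kernel matrix. They approximate the first factor by a low-rank matrix, and they expand the kernel to an order adapted to the regime, setting aside the terms of low rank. We apply this to the noise itself, with the norm as the low-dimensional variable. A general kernel does not factorize, but its Hermite expansion in $s_{ij}$ is a sum of such Hadamard products. The degrees below $\ell$ have low rank, the degree $\ell$ behaves like a Wishart matrix, and the higher degrees behave like a Wigner matrix.

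The new difficulty is that the two factors are built from the same random vectors. We take the low-rank approximation to be a step function, so that the label has finitely many values. The quadratic form in the Schur complement concentrates for each frozen value of the label. It therefore concentrates for the true value, whatever the dependence. We borrow multilinear features from \cite{BVZ,DLMY} and the view of a kernel column as a Lipschitz map from \cite{LLC}. The uniqueness proof adapts the Cauchy--Schwarz argument of \cite{SB}.

Sections \ref{sec:I} and \ref{sec:II} state the results, and Section \ref{sec:disc} discusses their limits. Appendix \ref{app:A} collects the tools, and Appendices \ref{app:B} and \ref{app:C} contain the proofs.

\smallskip
\noindent{\bf Conventions.} The constant $C$ may change from line to line and does not depend on $n$. The spectral parameter $z$ has $\eta=\im z>0$. The pairing $\langle f,g\rangle=\int fg\,\dd\mu$ is bilinear. We write $\|\cdot\|_F$ and $\|\cdot\|_{S_r}$ for the Frobenius and Schatten norms, and $\Phi$ for the standard normal distribution function. Convergence of an ESD means weak convergence in probability.

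\section{Main results (I): kernels with labels}\label{sec:I}

\subsection{Some definitions}
Let $h_k$ be the orthonormal Hermite polynomials for $\mathcal N(0,1)$. Expand a profile as
\[
F(u,v,s)=\sum_{k\ge0}a_k(u,v)h_k(s).
\]
Let $T_k$ be the self-adjoint Hilbert--Schmidt operator on $L^2(\mu)$ with kernel $a_k$, and put
\[
b=\sum_{k>\ell}a_k^2,\qquad \sigma^2(u)=\int(a_\ell^2+b)(u,v)\,\dd\mu(v).
\]
Let $\mathcal M_\eta$ be the set of measurable $m:\R^q\to\mathbb C\setminus\{0\}$ with $\im(-1/m)\ge\eta$. We identify $m$ with the operator of multiplication by $m$ and define
\begin{equation}\label{eq:S}
\begin{split}
\mathcal S[m](u)={}&\langle b(u,\cdot),m\rangle\\
&+\int\tau^2\big\langle a_\ell(u,\cdot),\,(I+\sqrt\gamma\,\tau\,mT_\ell)^{-1}m\,a_\ell(u,\cdot)\big\rangle\,\dd\rho_\ell(\tau).
\end{split}
\end{equation}
The inverse exists by Lemma \ref{lem:unique}.

\subsection{Spectrum of kernel matrices: the bulk}

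\begin{theorem}[Bulk eigenvalues]\label{thm:bulk}
Assume the setup of Section \ref{sec:setup}.
\begin{enumerate}
\item For every profile $F$ and every $z$ with $\eta>0$, the equation
\begin{equation}\label{eq:main}
-\frac1{m(u)}=z+\mathcal S[m](u)\qquad\text{for $\mu$-almost every }u
\end{equation}
has a solution $m_F(\cdot,z)\in\mathcal M_\eta$, unique up to null sets. There is a probability measure $\nu_F$ with
\[
\int\frac{\dd\nu_F(x)}{x-z}=\int m_F(u,z)\,\dd\mu(u).
\]
Moreover, $\|m_F-m_{F'}\|_{L^2(\mu)}\le\eta^{-2}\|F-F'\|_{L^2(\Lambda)}$ for any two profiles.
\item If $\Wb$ is admissible with profile $F$, then the ESD of $n^{-1/2}\Wb$ converges to $\nu_F$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:scalar}
If $F=f(s)$, then $a_k$, $b$ and $m$ are numbers, and \eqref{eq:main} reads
\[
-\frac1m=z+bm+\int\frac{\tau^2a_\ell^2\,m}{1+\sqrt\gamma\,\tau a_\ell m}\,\dd\rho_\ell(\tau).
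\]
For $\Sigma=I$ this is the equation of \cite{CS,DV,LY,DLMY}. The theorem extends those limit laws to general $\Sigma$. If $f$ is bounded and almost everywhere continuous, two moments of the entries suffice.
\end{remark}

\begin{remark}\label{rmk:moments}
For bounded $F$, expanding \eqref{eq:main} at $z=\mathrm i\eta$, $\eta\to\infty$, shows that the first four moments of $\nu_F$ are
\[
0,\quad\int\sigma^2\dd\mu,\quad
\sqrt\gamma\,\tr T_\ell^3\int\tau^3\dd\rho_\ell,\quad
2\int\sigma^4\dd\mu+\gamma\tr T_\ell^4\int\tau^4\dd\rho_\ell .
\]
When $\gamma=0$, \eqref{eq:main} is a quadratic vector equation as in \cite{AEK}. Inner-product kernels then give a semicircle law. The fourth moment shows that $\nu_F$ is not a semicircle law unless $\sigma^2$ is almost surely constant.
\end{remark}

\subsection{Spectrum of kernel matrices: the outlying eigenvalues}
The degrees $k<\ell$ do not enter \eqref{eq:main}. Each of them produces a layer of eigenvalues on the scale $np^{-k/2}$, far above the bulk scale $\sqrt n$.

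\begin{theorem}[Outlying eigenvalues]\label{thm:out}
Let $\Wb$ be admissible with profile $F$, and let $0\le k<\ell$. For every Lipschitz function $\varphi$ with compact support in $\R\setminus\{0\}$,
\[
\frac1{B_k}\tr\varphi\Big(\frac{\sqrt{B_k}}{n}\Wb\Big)\longrightarrow\int\tr\varphi(\tau T_k)\,\dd\rho_k(\tau)\qquad\text{in probability}.
\]
\end{theorem}

For $\Sigma=I$, each nonzero eigenvalue $\theta$ of $T_k$ thus accounts for about $B_k$ eigenvalues of $\Wb$ near $\theta n/\sqrt{B_k}$. Without labels $T_k$ has rank at most one, and one recovers the single cluster per degree known on the sphere \cite{GMMM}.

\subsection{Spectrum of transition matrices}
Suppose $\Wb$ has nonnegative entries. Let $\mathbf D$ be the diagonal matrix of its row sums and let $\mathbf A=\mathbf D^{-1}\Wb$, with zero rows left equal to zero. The normalized graph Laplacian is $I-\mathbf A$.

\begin{corollary}\label{cor:trans}
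Let $\Wb$ be admissible with profile $F$ and have nonnegative entries. Suppose that $\fd(u)=\int a_0(u,v)\,\dd\mu(v)$ is positive and continuous, and that
$\widetilde F=F/\sqrt{\fd(u)\fd(v)}$ lies in $L^2(\Lambda)$. Then the ESD of $\sqrt n\,\mathbf A$ converges to $\nu_{\widetilde F}$.
\end{corollary}

\section{Main results (II): distance kernels and nearest neighbor graphs}\label{sec:II}

In this section we also assume that the entries have a finite fourth moment $\kappa$ and that $p^{-1}\sum_a\Sigma_{aa}^2\to\beta$. The points are
\[
x_i=p^{1/4}O\zeta_i+y_i .
\]
Here $O$ is a deterministic $p\times d$ isometry with $d$ fixed. The $\zeta_i\in\R^d$ are i.i.d.\ with a fixed law $\mathsf P$, independent of the noise. Pure noise is the case $\zeta_i=0$. The factor $p^{1/4}$ makes signal and noise contribute equally to the variation of the distances. We set
\begin{gather*}
u_i=(\zeta_i,r_i),\qquad \mu=\mathsf P\otimes\mathcal N(0,\varsigma^2),\qquad \varsigma^2=2+(\kappa-3)\beta,\\
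\Delta_{ij}=\frac{\|x_i-x_j\|^2-2\tr\Sigma}{\sqrt p},\qquad
\delta\big((\zeta,r),(\zeta',r')\big)=\|\zeta-\zeta'\|^2+r+r'.
\end{gather*}

\subsection{Spectra of distance kernel matrices}

\begin{theorem}\label{thm:dist}
Let $f:\R\to\R$ be measurable and continuous Lebesgue-almost everywhere, and let $f(\Delta_{12})^2$ be uniformly integrable. Then $\Wb(i,j)=f(\Delta_{ij})1_{i\ne j}$ is admissible with profile
\[
F(u,v,s)=f(\delta(u,v)-2s).
\]
Hence its spectrum is described by Theorems \ref{thm:bulk} and \ref{thm:out}. Uniform integrability holds if $f$ is bounded. It also holds if $|f(t)|\le Ce^{C|t|}$, the entries are sub-Gaussian and $\zeta_1$ is bounded.
\end{theorem}

The law of the entries enters only through $\varsigma^2$. For pure noise with $\Sigma=I$ and entries $\pm1$, we have $\varsigma=0$ and are back in Remark \ref{rmk:scalar}. Gaussian entries give $\varsigma^2=2$.

\begin{remark}
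Take sub-Gaussian pure noise and $f(t)=e^{-\upsilon t}$. Up to a scalar, this is the Gaussian kernel with bandwidth $\sqrt p$. Here $a_k=\alpha_k\chi(r)\chi(r')$, with $\chi(r)=e^{-\upsilon r}$ and $\alpha_k=e^{2\upsilon^2}(2\upsilon)^k/\sqrt{k!}$. Equation \eqref{eq:main} reduces to $m=-1/(z+\chi^2S)$, where
\[
S=g\sum_{k>\ell}\alpha_k^2+\int\frac{\tau^2\alpha_\ell^2g}{1+\sqrt\gamma\,\tau\alpha_\ell g}\,\dd\rho_\ell(\tau),\qquad
g=-\int\frac{\chi^2\,\dd\mu}{z+\chi^2S}.
\]
By Corollary \ref{cor:trans}, the same equations describe $\sqrt n\,\mathbf A$, with $\chi(r)=\exp(-\upsilon r/2-\upsilon^2-\upsilon^2\varsigma^2/4)$. Degree normalization halves the exponent of the log-normal factor but does not remove it.
\end{remark}

The classical bandwidth $p$ is covered as well, for every $\ell$.

\begin{corollary}\label{cor:smooth}
Let $\gamma>0$, let the entries be sub-Gaussian and let $\zeta_1$ be bounded. Let $f\in C^\ell([0,\infty))$ have bounded $f^{(\ell)}$, and put $t_0=2\int\tau\,\dd\rho$. The ESD of $\big(f(\|x_i-x_j\|^2/p)\big)_{i,j\le n}$ converges to the law of
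\[
f(0)-\sum_{k<\ell}\frac{f^{(k)}(t_0)}{k!}(-t_0)^k+\sqrt{\gamma/\ell!}\;X,
\]
where $X$ has the law of Remark \ref{rmk:scalar} with $b=0$ and $a_\ell=(-2)^\ell f^{(\ell)}(t_0)/\sqrt{\ell!}$.
\end{corollary}

\subsection{Spectra of nearest neighbor graphs}
Call $j\neq i$ a \emph{neighbor} of $i$ if fewer than $\mathsf k$ indices $l\ne i$ satisfy $\|x_i-x_l\|<\|x_i-x_j\|$. The $\mathsf k$-nearest neighbor graph joins two indices when at least one is a neighbor of the other. For $\omega\in(0,1)$, define $t(u)$ by $N(u,t(u))=\omega$, where
\[
N(u,t)=\int\Phi\Big(\frac{t-\delta(u,v)}2\Big)\dd\mu(v).
\]
Put $\vartheta(u,v)=\frac12\big(\delta(u,v)-\max\{t(u),t(v)\}\big)$.

\begin{theorem}\label{thm:knn}
Let $\mathsf k/n\to\omega\in(0,1)$. The adjacency matrix $\Wb$ of the $\mathsf k$-nearest neighbor graph is admissible with profile $F=1\{s>\vartheta(u,v)\}$, whose coefficients are
\[
a_0=\Phi(-\vartheta),\qquad a_k=k^{-1/2}\Phi'(\vartheta)h_{k-1}(\vartheta)\quad(k\ge1).
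\]
The matrix $n\mathbf D^{-1/2}\Wb\mathbf D^{-1/2}$ is admissible with profile $\widetilde F$. Theorems \ref{thm:bulk} and \ref{thm:out} therefore apply to both matrices.
\end{theorem}

For pure noise,
\[
\vartheta(r,r')=\tfrac12\Big(\min\{r,r'\}-\sqrt{4+\varsigma^2}\,\Phi^{-1}(\omega)\Big).
\]
The probability of an edge depends only on the smaller of the two norms. This is the hubness effect of \cite{NRT,RNI}, and it changes the bulk. For instance, $\sigma^2(r)$ is positive and tends to $0$ as $r\to-\infty$. By Remark \ref{rmk:moments}, the limit for $\gamma=0$ and $\varsigma>0$ is never a semicircle law.

For smaller $\mathsf k$ the hubs take over. The mean square eigenvalue is still of order $\mathsf k$, but the bulk collapses on that scale.

\begin{proposition}\label{prop:sparse}
Let $x_i\sim\mathcal N(0,I_p)$ and $1\le\mathsf k=o(n)$. For the $\mathsf k$-nearest neighbor graph, the ESD of $\mathsf k^{-1/2}\Wb$ converges to the point mass at $0$.
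\end{proposition}

\section{Discussion and Conclusion}\label{sec:disc}
At the fluctuation scale, a Euclidean kernel matrix behaves as if its norms were independent of its inner products, and both shape the limit. The null spectrum of a neighborhood graph therefore depends on the kurtosis of the noise. In general it cannot be read off from the spherical model.

Three questions are not addressed here. We give no rate of convergence. We do not exclude $o(n)$ eigenvalues outside the support of $\nu_F$; Theorem \ref{thm:out} shows that such eigenvalues are usually present. Finally, Proposition \ref{prop:sparse} does not identify the finer scale on which the bulk of a sparse nearest neighbor graph lives.

\appendix

\section{Preliminary results}\label{app:A}

\subsection{Some matrix and concentration inequalities}

\begin{lemma}\label{lem:pert}
Let $X,X'$ be real symmetric matrices with resolvents $G,G'$ at $z$. Then
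\[
\|G-G'\|_F\le\eta^{-2}\|X-X'\|_F,\qquad|\tr(G-G')|\le2\eta^{-1}\rank(X-X').
\]
For $\varphi$ as in Theorem \ref{thm:out} and $r\in\{2,4\}$, the quantity $|\tr\varphi(X)-\tr\varphi(X')|$ is bounded by each of
\[
C_\varphi\rank(X-X'),\qquad C_\varphi\big(\|X\|_F^2+\|X'\|_F^2\big)^{1-1/r}\|X-X'\|_{S_r}.
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $G-G'=G(X'-X)G'$, and the third from interlacing. For the last, at most $C_\varphi(\|X\|_F^2+\|X'\|_F^2)$ indices $i$ have $\lambda_i(X)$ or $\lambda_i(X')$ in the support of $\varphi$. Apply H\"older's inequality and Lidskii's inequality $\sum_i|\lambda_i(X)-\lambda_i(X')|^r\le\|X-X'\|_{S_r}^r$.
\end{proof}

We use three standard facts. In the first and third, $\xi$ has independent entries in $[-K,K]$ with mean $0$ and variance $1$.

(F1) The Efron--Stein inequality and Taylor's formula give, for a $C^2$ function $Q$ on the cube,
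\[
\var Q(\xi)\le C_K\Big(\sup\|\nabla Q\|^2+\sum_a\sup|\partial_a^2Q|^2\Big).
\]

(F2) For i.i.d.\ $\psi_j\in\R^D$ with $\|\psi_j\|^2\le R$, the matrix Chernoff bound \cite[Theorem 5.1.1]{Tr} gives
$\E\|\sum_{j\le n}\psi_j\psi_j^\top\|\le2n\|\E\psi_1\psi_1^\top\|+R\log D$.

(F3) A multilinear polynomial $P$ of degree $k$ satisfies $\E P(\xi)^4\le C_{K,k}(\E P(\xi)^2)^2$, by hypercontractivity \cite[Section 3]{MOO}.

\subsection{Hermite polynomials and multilinear features}
For subsets $S,S'\subset\{1,\dots,p\}$ of size $k$, let $\xi_S=\prod_{a\in S}\xi_a$, and let $\per\Sigma_{S,S'}$ be the permanent of the corresponding submatrix. Define
\begin{gather*}
Y_k(\xi)=(\xi_S)_S\in\R^{B_k},\qquad\Sigma_k=(\per\Sigma_{S,S'})_{S,S'},\\
H_k(\xi,\xi')=B_k^{-1/2}\,Y_k(\xi)^\top\Sigma_kY_k(\xi'),
\end{gather*}
with $Y_0=\Sigma_0=H_0=1$. The monomials $\xi_S$, of all degrees, are orthonormal.

\begin{lemma}\label{lem:feat}
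Fix $k$ and suppose that the entries are bounded by $K$.
\begin{enumerate}
\item $\|\Sigma_k\|\le C$, the ESD of $\Sigma_k$ tends to $\rho_k$, and $B_k^{-1}\tr\Sigma_k^2\to1$.
\item On $[-K,K]^p$ we have $\|Y_k\|^2\le CB_k$ and $\partial_a^2Y_k=0$, and the Jacobian satisfies $\|DY_k\|^2\le CB_k/p$. For deterministic $J$,
$\var(B_k^{-1}Y_k^\top JY_k)\le C\|J\|^2/p$.
\item $s_{12}$ converges to $\mathcal N(0,1)$ in law and with all moments. Moreover, $\E|h_k(s_{12})-H_k(\xi_1,\xi_2)|^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $k\ge1$.

(1) Let $e_S=(k!)^{-1/2}\sum e_{a_1}\otimes\dots\otimes e_{a_k}$, summed over the orderings of $S$. These vectors are orthonormal, and $e_S^\top\Sigma^{\otimes k}e_{S'}=\per\Sigma_{S,S'}$. They span a subspace of codimension $O(p^{k-1})$ in the symmetric tensors. On the symmetric tensors, $\Sigma^{\otimes k}$ has the eigenvalues $\lambda_{a_1}(\Sigma)\cdots\lambda_{a_k}(\Sigma)$ with $a_1\le\dots\le a_k$. Interlacing and $\int\tau^2\dd\rho=1$ give the claims.

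(2) For $w\in\R^p$ we have $(DY_kw)_S=\sum_{a\in S}w_a\xi_{S\setminus a}$. Hence $\|DY_kw\|^2\le kK^{2k-2}\binom{p-1}{k-1}\|w\|^2$. The variance bound follows from (F1).

(3) Write $s_{12}=\xi_1^\top w$ with $w=\Sigma\xi_2/\sqrt p$. We have $\|w\|\le C$, and $\|w\|^2\to1$ in probability by (2). Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\Pb\big(\|w\|_\infty>p^{-1/2}\log p\big)\le2p\,e^{-c\log^2p}.
\end{equation}
So Lindeberg's theorem applies conditionally on $\xi_2$. The moments converge because $s_{12}$ is uniformly sub-Gaussian. In particular $\E h_k(s_{12})^2\to1$, while $\E H_k^2\to1$ by (1).

Expanding the power shows that $\E[s_{12}^j(\xi_1)_S(\xi_2)_{S'}]$ vanishes for $j<k$. For $j=k$ it equals $k!\,p^{-k/2}\per\Sigma_{S,S'}$. The leading coefficient of $h_k$ is $(k!)^{-1/2}$, so
\[
\E[h_k(s_{12})H_k]=(k!B_k/p^k)^{1/2}\,B_k^{-1}\tr\Sigma_k^2\to1 .\qedhere
\]
\end{proof}

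\subsection{From general kernels to finitely many labels}
Let $\xi_i^K$ be obtained from $\xi_i$ by truncating each entry at level $K$, then centering and rescaling to variance one. Define $s_{ij}^K$ accordingly. Since $\tr\Sigma^2=p$,
\begin{equation}\label{eq:trunc}
\|s_{12}-s^K_{12}\|_{L^2}\le2\|\xi_{11}-\xi_{11}^K\|_{L^2},
\end{equation}
and the right side tends to $0$ as $K\to\infty$.

\begin{lemma}\label{lem:indep}
The law of $(u_1,u_2,s_{12})$ converges weakly to $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:trunc} we may assume that the entries are bounded; the labels are left unchanged. Let $\phi,\psi,g$ be bounded and continuous. By Bessel's inequality, $\|\E[\phi(u_1)Y_k(\xi_1)]\|\le\|\phi\|_\infty$. Hence, for $k\ge1$,
\[
|\E[\phi(u_1)\psi(u_2)H_k(\xi_1,\xi_2)]|\le CB_k^{-1/2}\to0 .
\]
Approximate $g$ in $L^2(\mathcal N(0,1))$ by a finite Hermite sum and apply Lemma \ref{lem:feat}(3). This gives $\E[\phi(u_1)\psi(u_2)g(s_{12})]\to\int\phi\otimes\psi\otimes g\,\dd\Lambda$. Taking complex exponentials finishes the proof.
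\end{proof}

A profile is \emph{simple} if it has the form $\sum_{k\le L}a_k(c(u),c(v))h_k(s)$. Here $c(\cdot)$ maps $\R^q$ to a finite set $\mathcal C$, and $\pi_c=\mu\{u:c(u)=c\}>0$ for each $c\in\mathcal C$. A \emph{simple model} for this profile consists of i.i.d.\ pairs $(\xi_i,c_i)$, where $\xi_i$ is as in Section \ref{sec:setup} with bounded entries and $\Pb(c_1=c)\to\pi_c$. Its matrices are
\begin{equation}\label{eq:simple}
\Zb=\sum_{k\le L}\Zb_k,\qquad\Zb_k(i,j)=a_k(c_i,c_j)H_k(\xi_i,\xi_j)1_{i\ne j}.
\end{equation}
Each $\Zb_k$ is a Hadamard product whose first factor has rank at most $|\mathcal C|$.

\begin{lemma}\label{lem:approx}
Let $\Wb$ be admissible with profile $F$, and let $\epsilon>0$. There is a simple profile $F_\epsilon$, whose cells have $\mu$-null boundaries, and a simple model $(\xi_i^K,c(u_i))$ for it, such that
\[
\|F-F_\epsilon\|_{L^2(\Lambda)}\le\epsilon,\qquad\limsup_n\max_{i\ne j}\E|\Wb(i,j)-\Zb(i,j)|^2\le\epsilon^2 .
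\]
\end{lemma}

\begin{proof}
Compactly supported continuous functions are dense in $L^2(\Lambda)$. Using a fine grid with $\mu$-null boundaries, we find $F'=g_{c(u)c(v)}(s)$ within $\epsilon/3$ of $F$, with finitely many cells and $g_{cc'}=g_{c'c}\in C_c^\infty(\R)$. Cells of measure zero are merged into another cell. Lemma \ref{lem:indep}, the continuous mapping theorem and uniform integrability give
\[
\E|\Wb(1,2)-F'(u_1,u_2,s_{12})|^2\to\|F-F'\|_{L^2(\Lambda)}^2 .
\]
The $g_{cc'}$ are Lipschitz. By \eqref{eq:trunc}, replacing $s_{12}$ with $s_{12}^K$ costs at most $\epsilon/3$ in $L^2$ when $K$ is large.

Now cut the Hermite series of the $g_{cc'}$ at a degree $L$ for which the sum of the $L^2$ errors is at most $\epsilon/3$. This defines $F_\epsilon$. Lemma \ref{lem:feat}(3), applied to each of the finitely many pairs $(c,c')$, gives the bound for $(i,j)=(1,2)$. Definition \ref{def:adm}(2) gives it for all pairs.
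\end{proof}

\begin{lemma}\label{lem:deg}
Let $\Wb$ be admissible, and let $\fd=\int a_0(\cdot,v)\,\dd\mu(v)$ be continuous. Then $n^{-1}\sum_j\Wb(1,j)-\fd(u_1)\to0$ in probability.
\end{lemma}

\begin{proof}
Consider first a simple model, and fix $c\in\mathcal C$ and $k\ge1$. Given $\xi_1$, the terms $a_k(c,c_j)H_k(\xi_1,\xi_j)$, $j\ge2$, are i.i.d.\ with bounded second moment. Their mean is $B_k^{-1/2}Y_k(\xi_1)^\top\Sigma_kw$, where $w$ is deterministic and $\|w\|\le C$ by Bessel's inequality. So their average tends to $0$ in $L^2$. The law of large numbers handles $k=0$. Hence the row average of $\Zb$ is $\fd_\epsilon(u_1)+o_{\Pb}(1)$, where $\fd_\epsilon$ is the function $\fd$ of $F_\epsilon$.

The row averages of $\Wb$ and $\Zb$ differ by at most $\epsilon+o(1)$ in $L^2$. Also $\|\fd-\fd_\epsilon\|_{L^2(\mu)}\le\epsilon$, and $\fd-\fd_\epsilon$ is $\mu$-almost everywhere continuous. Thus $\limsup\Pb(|\fd-\fd_\epsilon|(u_1)\ge\sqrt\epsilon)\le\epsilon$. Let $\epsilon\to0$.
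\end{proof}

\section{Proof of main results in Section \ref{sec:I}}\label{app:B}

\subsection{The limiting equation}

\begin{lemma}\label{lem:unique}
Let $m\in\mathcal M_\eta$ and $t\in\R$, and let $T$ have a real symmetric square-integrable kernel. Then $I+tmT$ is invertible, and $\mathsf R=(I+tmT)^{-1}m$ satisfies
\[
\|\mathsf R\|\le1/\eta,\qquad(I+tmT)^{-1}=I-t\mathsf RT .
\]
Moreover, $\im\mathcal S[m]\ge0$ and $|\mathcal S[m]|\le\sigma^2/\eta$, and \eqref{eq:main} has at most one solution in $\mathcal M_\eta$.
\end{lemma}

\begin{proof}
Note that $|m|\le1/\eta$. If $x+tmTx=my$, then $x/m+tTx=y$. Pair this with $\bar x$ and take imaginary parts to get $\eta\|x\|^2\le\|x\|\|y\|$. So $I+tmT$ is injective, and it is invertible because $T$ is compact. The same inequality gives $\|\mathsf R\|\le1/\eta$, and hence $|\mathcal S[m]|\le\sigma^2/\eta$. The formula for the inverse is immediate.

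Write $\mathcal S[m](u)=\int\langle K_u,\mathsf RK_u\rangle\,\dd\varpi$, where $K_u=K(u,\cdot)$ and $\mathsf R$ is built from $t$ and the operator $T$ with kernel $K$. The measure $\varpi$ on pairs $(K,t)$ is a unit mass at $(\sqrt b,0)$ plus the law of $(\tau a_\ell,\sqrt\gamma)$ under $\rho_\ell$. Put
\[
x_u=\mathsf RK_u,\qquad\Theta(u,v)=K(u,v)-t\langle K_v,\mathsf RK_u\rangle .
\]
Since $\mathsf R=m(I+tTm)^{-1}$ equals its transpose, $\Theta$ is symmetric. We have $K_u=x_u/m+tTx_u$, that is, $x_u=m\,\Theta(u,\cdot)$. As $K_u$ is real,
\begin{equation}\label{eq:im}
\im\langle K_u,x_u\rangle=\im\langle\overline{K_u},x_u\rangle=\int|\Theta(u,v)|^2\im m(v)\,\dd\mu(v)\ge0 .
\end{equation}
Let $m'\in\mathcal M_\eta$, with corresponding $x'_u$ and $\Theta'$. Using both expressions for $K_u$,
\begin{equation}\label{eq:diff}
\begin{split}
\langle K_u,x_u\rangle-\langle K_u,x_u'\rangle&=\int x_ux_u'\Big(\frac1{m'}-\frac1m\Big)\dd\mu\\
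&=\int(\Theta\Theta')(u,v)\,(m-m')(v)\,\dd\mu(v).
\end{split}
\end{equation}

Suppose that $m$ and $m'$ both solve \eqref{eq:main}. Let $\fh=\im(-1/m)=\im m/|m|^2$, and define $\fh'$ likewise. Both are integrable, being at most $\eta+\sigma^2/\eta$. Put $\Xi=\int|\Theta\Theta'|\,\dd\varpi$ and $w=(\im m\,\im m')^{1/2}$. By \eqref{eq:diff},
\[
\frac{|m-m'|}{|mm'|}(u)\le\int\Xi(u,v)\,|m-m'|(v)\,\dd\mu(v).
\]
By \eqref{eq:im}, the identity $\im\mathcal S[m]=\fh-\eta$ and the Cauchy--Schwarz inequality,
\[
\int\Xi(v,u)w(u)\,\dd\mu(u)\le\sqrt{(\fh-\eta)(\fh'-\eta)}\,(v).
\]
Integrate the first inequality against $w$ and use the symmetry of $\Xi$. We get
\[
\int|m-m'|\sqrt{\fh\fh'}\,\dd\mu\le\int|m-m'|\sqrt{(\fh-\eta)(\fh'-\eta)}\,\dd\mu<\infty .
\]
This forces $m=m'$ almost everywhere.
\end{proof}

\subsection{The resolvent of a simple model}

\begin{proposition}\label{prop:simple}
For a simple profile $F$, equation \eqref{eq:main} has a solution $m_F\in\mathcal M_\eta$ that is constant on cells. In any simple model for $F$, the resolvent $G$ of $X=n^{-1/2}\sum_{k\ge\ell}\Zb_k$ satisfies $\E|G_{11}-m_F(c_1)|\to0$.
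\end{proposition}

\begin{proof}
Fix $z$, and write $U\approx U'$ when $\E|U-U'|\to0$. A superscript $(i)$ means that the $i$-th pair is removed. For a \emph{fixed} $c\in\mathcal C$, define
\[
v_c=v_c(\xi_i)=\Big(n^{-1/2}\sum_{k\ge\ell}a_k(c,c_j)H_k(\xi_i,\xi_j)\Big)_{j\ne i}.
\]
The Schur complement formulas read
\begin{equation}\label{eq:schur}
-1/G_{ii}=z+v_{c_i}^\top G^{(i)}v_{c_i},\qquad G_{ij}=-G_{ii}\,(G^{(i)}v_{c_i})_j\quad(j\ne i).
\end{equation}
After padding $G^{(i)}$ with zeros, $G-G^{(i)}$ has rank one and norm at most $2/\eta$. Let $\E_i$ denote integration over $\xi_i$ under its unconditional law, with $c$ and the other pairs held fixed.

Put $m(c)=\E[G_{11}\mid c_1=c]$. The disc $\{w:\im w\ge\eta|w|^2\}$ is convex and contains $G_{11}$, and $\im G_{11}>0$. Hence $m\in\mathcal M_\eta$. Resampling one pair changes $G$ by a matrix of rank at most two, so it changes $n^{-1}\sum_{j:c_j=c}G_{jj}$ by $O(1/n)$. By the Efron--Stein inequality,
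\begin{equation}\label{eq:avg}
\frac1n\sum_{j:c_j=c}G_{jj}\approx\pi_cm(c).
\end{equation}

When $\gamma>0$ we need more notation. Write $B=B_\ell$ and $Y=Y_\ell$, and let $\mathsf a$ be the matrix $(a_\ell(c,c'))_{c,c'}$. Let $\Psi$ have the columns $\psi_j=e_{c_j}\otimes Y(\xi_j)$, and set
\[
R=n^{-1}\Psi G\Psi^\top,\qquad[J]=B^{-1}\tr J .
\]
We have $\|\Psi\|_F^2\le CnB$ and $\E\psi_1\psi_1^\top\preceq I$. By (F2), $\E\|\Psi\|^2\le CB\log p$. Consequently, for deterministic complex $J$ with $\|J\|\le C$,
\begin{equation}\label{eq:R}
|[RJ]|\le C,\qquad[R^{(i)}J]\approx[RJ].
\end{equation}
For such $J$, put $U_c=B^{-1}(\Psi^{(i)})^\top J(e_c\otimes Y(\xi_i))$. Then $\E\|U_c\|^2\le Cn/B\le C$.

\smallskip
\noindent{\bf Step 1: concentration with a frozen label.} We claim that
\begin{equation}\label{eq:conc}
v_c^\top G^{(i)}v_c\approx\E_i\,v_c^\top G^{(i)}v_c,\qquad
v_c^\top G^{(i)}U_c\approx\E_i\,v_c^\top G^{(i)}U_c,
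\end{equation}
the second relation being for $\gamma>0$. Fix $\epsilon>0$. By Lemma \ref{lem:feat}(3), there are $g_{c'}\in C_c^\infty(\R)$ such that $V=(n^{-1/2}g_{c_j}(s_{ij}))_{j\ne i}$ satisfies $\limsup\E\|v_c-V\|^2\le\epsilon^2$. Since $\E\|v_c\|^2\le C$, replacing $v_c$ by $V$ changes each side of \eqref{eq:conc} by $O(\epsilon)$ in $L^1$. It thus suffices to treat $V$.

Regard $V$ as a function of $\xi_i$ on the cube, and let $w_j=\Sigma\xi_j/\sqrt p$. Then $\|V\|\le C$ and
\[
\sup\|DV\|^4\le Cn^{-2}\sum_{j,l}(w_j^\top w_l)^2 .
\]
The right side has mean $O(1/n+1/p)$. By \eqref{eq:hoeff} and a union bound over $j$, with probability tending to one we have, for all $a$,
\[
\sup\|\partial_aV\|\le Cp^{-1/2}\log p,\qquad\sup\|\partial_a^2V\|\le Cp^{-1}\log^2p .
\]
By (F1), the conditional variance of $V^\top G^{(i)}V$ tends to $0$ in probability.

If $\gamma>0$, then $p=O(n)$, and $\|\Psi^{(i)}\|\le\sqrt B\log p$ with probability tending to one. On that event, Lemma \ref{lem:feat}(2) gives
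\[
\|U_c\|\le C\log p,\qquad\|DU_c\|\le Cp^{-1/2}\log p,\qquad\partial_a^2U_c=0 .
\]
By (F1), the conditional variance of $V^\top G^{(i)}U_c$ is $O_{\Pb}(p^{-1/2}\log^2p)$. Both forms are bounded in $L^2$, so \eqref{eq:conc} follows.

The error at $c=c_i$ is at most the sum of the errors over $c\in\mathcal C$. We may therefore substitute $c=c_i$ in \eqref{eq:conc} \emph{after} computing $\E_i$. The same applies to the variance bound in Lemma \ref{lem:feat}(2). No independence between $c_i$ and $\xi_i$ is needed.

\smallskip
\noindent{\bf Step 2: the degrees with $n/B_k\to0$.} Put $\Gamma_k(j,l)=B_k^{-1}Y_k(\xi_j)^\top\Sigma_k^2Y_k(\xi_l)$. By orthonormality,
\begin{equation}\label{eq:mean}
\E_i\,v_c^\top G^{(i)}v_c=\sum_{k\ge\ell}\frac1n\sum_{j,l\ne i}a_k(c,c_j)a_k(c,c_l)\,G^{(i)}_{jl}\,\Gamma_k(j,l).
\end{equation}
Lemma \ref{lem:feat} gives $\E|\Gamma_k(1,1)-1|^2\to0$ and $\E\Gamma_k(1,2)^2=B_k^{-2}\tr\Sigma_k^4=O(1/B_k)$. If $n/B_k\to0$, it follows that $\E\|\Gamma_k-I\|_F^2=o(n)$. Since $\|G^{(i)}\|_F\le\sqrt n/\eta$, we may replace $\Gamma_k$ by $I$. By \eqref{eq:avg}, the $k$-th term of \eqref{eq:mean} is then
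\[
\approx\sum_{c'}a_k(c,c')^2\pi_{c'}m(c').
\]
This covers all $k>\ell$, and also $k=\ell$ when $\gamma=0$.

\smallskip
\noindent{\bf Step 3: the degree $\ell$ when $\gamma>0$.} Let $E_c=e_ce_c^\top$. The term $k=\ell$ of \eqref{eq:mean} equals $[R^{(i)}J_c]$, where $J_c=\mathsf aE_c\mathsf a\otimes\Sigma_\ell^2$. To evaluate it, take any deterministic bounded $J$. By \eqref{eq:schur},
\[
[RJ]=\frac1{nB}\sum_{i,j}G_{ij}\,\psi_j^\top J\psi_i=\frac1n\sum_iG_{ii}\Big(B^{-1}\psi_i^\top J\psi_i-v_{c_i}^\top G^{(i)}U_{c_i}\Big).
\]
By Lemma \ref{lem:feat}(2), $B^{-1}\psi_i^\top J\psi_i\approx[(E_{c_i}\otimes I)J]$. The part of $v_c$ of degree $\ell$ is
\[
(nB)^{-1/2}(\Psi^{(i)})^\top(\mathsf a\otimes\Sigma_\ell)(e_c\otimes Y(\xi_i)),
\]
and the other degrees are orthogonal to $U_c$. Hence
\[
\E_i\,v_c^\top G^{(i)}U_c=\sqrt{n/B}\;[(E_c\mathsf a\otimes\Sigma_\ell)R^{(i)}J].
\]
Let $M=\diag(\pi_cm(c))$ and $\mathsf L=I+\sqrt\gamma\,M\mathsf a\otimes\Sigma_\ell$; both are deterministic. The errors above have the same law for every $i$. Combining \eqref{eq:avg}, \eqref{eq:R} and \eqref{eq:conc}, we obtain
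\[
[\mathsf LRJ]\approx[(M\otimes I)J].
\]

Diagonalize $\Sigma_\ell$. Then $\mathsf L$ is a direct sum of the blocks $I+\sqrt\gamma\,\tau M\mathsf a$, one for each eigenvalue $\tau$. On functions constant on cells, $T_\ell$ acts as $\mathsf a\diag(\pi)$. So each block is conjugate, by $\diag(\pi)$, to $I+\sqrt\gamma\,\tau mT_\ell$. Lemma \ref{lem:unique} gives $\|\mathsf L^{-1}\|\le C$, and we may take $J=J_c\mathsf L^{-1}$. This yields
\[
[RJ_c]\approx[\mathsf L^{-1}(M\otimes I)J_c]=\frac1B\sum_\tau\tau^2\,e_c^\top\mathsf a\,(I+\sqrt\gamma\,\tau M\mathsf a)^{-1}M\mathsf a\,e_c .
\]
The summand is the integrand of \eqref{eq:S}. It is Lipschitz in $\tau$ on bounded sets, uniformly in $n$. By Lemma \ref{lem:feat}(1), the average may be replaced by the integral against $\rho_\ell$.

\smallskip
\noindent{\bf Step 4: conclusion.} We have shown that $v_{c_1}^\top G^{(1)}v_{c_1}\approx\mathcal S[m](c_1)$. Both sides have nonnegative imaginary part, so \eqref{eq:schur} gives
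\[
G_{11}\approx-\frac1{z+\mathcal S[m](c_1)},\qquad m(c)=-\frac1{z+\mathcal S[m](c)}+o(1).
\]
Since $\mathcal S[m]$ is bounded, the vector $(m(c))_c$ stays bounded and its entries stay away from zero. Every limit point lies in $\mathcal M_\eta$ and solves \eqref{eq:main}. By Lemma \ref{lem:unique} there is only one limit point, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bulk}}

\begin{proof}[\bf Proof of (1)]
Uniqueness is in Lemma \ref{lem:unique}. Let $F,F'$ be simple profiles. Realize both with the same $\pm1$ entries and the same labels, drawn from $\mu$ independently of the entries. By orthogonality,
\[
\limsup n^{-1}\E\|X-X'\|_F^2\le\|F-F'\|_{L^2(\Lambda)}^2 .
\]
Lemma \ref{lem:pert} and Proposition \ref{prop:simple} now give the Lipschitz bound for simple profiles. The mean ESD of $X$ has second moment at most $\|F\|^2+o(1)$. So $\int m_F\,\dd\mu$ is the Stieltjes transform of a probability measure $\nu_F$ with second moment at most $\|F\|^2$.

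For a general profile, take simple $F_j\to F$ in $L^2(\Lambda)$. Then $m_j=m_{F_j}$ converges in $L^2(\mu)$ to some $m$. Along a subsequence, for almost every $u$, we have $m_j(u)\to m(u)$ and $F_j(u,\cdot,\cdot)\to F(u,\cdot,\cdot)$ in $L^2$. The bound $|1/m_j|\le|z|+\sigma_j^2/\eta$ shows that $m\neq0$ almost everywhere, so $m\in\mathcal M_\eta$.

By dominated convergence, $m_jT_{\ell,j}\to mT_\ell$ in Hilbert--Schmidt norm. Hence the inverses in \eqref{eq:S} converge in operator norm. For almost every $u$ we also have $m_ja_{\ell,j}(u,\cdot)\to ma_\ell(u,\cdot)$ in $L^2$ and $b_j(u,\cdot)\to b(u,\cdot)$ in $L^1$. The integrand in $\tau$ is dominated, by Lemma \ref{lem:unique}. Thus $m$ solves \eqref{eq:main}. The Lipschitz bound passes to the limit. The measures $\nu_{F_j}$ are tight and their Stieltjes transforms converge, which defines $\nu_F$.
\end{proof}

\begin{proof}[\bf Proof of (2)]
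Take $F_\epsilon$ and $\Zb$ from Lemma \ref{lem:approx}. Let $\widehat\Zb_k$ be the matrix in \eqref{eq:simple} without the factor $1_{i\ne j}$. Then
\begin{equation}\label{eq:lowrank}
\rank\widehat\Zb_k\le|\mathcal C|B_k,\qquad\|\widehat\Zb_k-\Zb_k\|_F^2\le CnB_k .
\end{equation}
For $k<\ell$ we have $B_k=o(n)$. By Lemma \ref{lem:pert}, these degrees change the Stieltjes transform of the ESD of $n^{-1/2}\Zb$ by $o(1)$. Proposition \ref{prop:simple}, Lemma \ref{lem:pert} and part (1) then give
\[
\limsup_n\E\Big|\frac1n\tr(n^{-1/2}\Wb-z)^{-1}-\int m_F\,\dd\mu\Big|\le\frac{2\epsilon}{\eta^2}.
\]
Let $\epsilon\to0$. Convergence of the Stieltjes transforms at every $z$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:out}}

\begin{proof}
Write $B=B_k$, and let $\mathcal T(\Wb)=B^{-1}\tr\varphi(\sqrt B\,\Wb/n)$. Take $\Zb$ from Lemma \ref{lem:approx}. Lemma \ref{lem:pert} with $r=2$ gives $\limsup\E|\mathcal T(\Wb)-\mathcal T(\Zb)|\le C\epsilon$, with $C$ independent of $\epsilon\le1$. The claimed limit is continuous in $T_k$ for the Hilbert--Schmidt norm, by Weyl's inequality and because $\varphi$ vanishes near $0$. So it suffices to treat a simple model.

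\emph{Degrees $j>k$.} Let $\mathbf H=(H_j(\xi_i,\xi_l)1_{i\ne l})_{i,l}$. The matrix $\Zb_j$ is a fixed linear combination of the $|\mathcal C|^2$ blocks of $\mathbf H$, so $\|\Zb_j\|_{S_4}\le C\|\mathbf H\|_{S_4}$. In $\E\tr\mathbf H^4$, a cycle with four distinct indices contributes $B_j^{-2}\tr\Sigma_j^4=O(1/B_j)$. The other $O(n^3)$ terms are bounded, by (F3). Therefore
\[
\E\|\sqrt B\,\Zb_j/n\|_{S_4}^4\le CB\,(B/B_j+B/n)=o(B).
\]
Each $\sqrt B\,\Zb_j/n$ has mean squared Frobenius norm $O(B)$. Lemma \ref{lem:pert} with $r=4$ thus removes these degrees.

\emph{Degrees $j\le k$.} By \eqref{eq:lowrank} and $B=o(n)$, we may replace $\Zb_j$ by $\widehat\Zb_j$. We may then drop the degrees $j<k$, whose rank is $o(B)$.

What remains is $n^{-1}\Psi^\top(\mathsf a\otimes\Sigma_k)\Psi$, where now $\mathsf a=(a_k(c,c'))$ and $\Psi$ has the columns $e_{c_i}\otimes Y_k(\xi_i)$. Its nonzero eigenvalues are those of $S^{1/2}(\mathsf a\otimes\Sigma_k)S^{1/2}$, where
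\[
S=\frac1n\Psi\Psi^\top=\bigoplus_cS_c,\qquad S_c=\frac1n\sum_{i:c_i=c}Y_k(\xi_i)Y_k(\xi_i)^\top .
\]
We have $\E\|S_c-\E S_c\|_F^2\le CB^2/n=o(B)$. The matrix $J=\E S_c-\Pb(c_1=c)I$ has norm at most $1$. By Lemma \ref{lem:feat}(2),
\[
\|J\|_F^2=\operatorname{cov}\big(1_{c_1=c},\,Y_k(\xi_1)^\top JY_k(\xi_1)\big)\le CB/\sqrt p .
\]
Hence $\E\|S-\Pi\|_F^2=o(B)$ for $\Pi=\diag(\pi)\otimes I$.

The matrices $S$ and $\Pi$ commute. So $\Omega=S^{1/2}-\Pi^{1/2}$ satisfies
\[
\|\Omega\|_F^2+\|\Omega\|_{S_4}^4\le C\|S-\Pi\|_F^2 .
\]
It follows that $S^{1/2}(\mathsf a\otimes\Sigma_k)S^{1/2}$ is within $o_{\Pb}(\sqrt B)$ of $\Pi^{1/2}(\mathsf a\otimes\Sigma_k)\Pi^{1/2}$ in Frobenius norm. The nonzero eigenvalues of the last matrix are the products of a nonzero eigenvalue of $T_k$ with one of $\Sigma_k$. Lemmas \ref{lem:pert} and \ref{lem:feat}(1) finish the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor:trans}}

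\begin{proof}
The matrices $\mathbf A$ and $\mathbf D^{-1/2}\Wb\mathbf D^{-1/2}$ have the same spectrum. Fix $\epsilon>0$, and put $d_i=\max\{\mathbf D(i,i)/n,\epsilon\}$ and $\Wb^\epsilon(i,j)=\Wb(i,j)/\sqrt{d_id_j}$. By Lemma \ref{lem:deg}, $\Wb^\epsilon$ is admissible. Its profile is $\widetilde F$ with $\fd$ replaced by $\max\{\fd,\epsilon\}$, and this tends to $\widetilde F$ in $L^2(\Lambda)$ as $\epsilon\to0$.

The matrices $\Wb^\epsilon$ and $n\mathbf D^{-1/2}\Wb\mathbf D^{-1/2}$ differ only in the rows and columns with $\mathbf D(i,i)<\epsilon n$. The expected proportion of these is at most $\mu\{\fd\le\epsilon\}+o(1)$. Apply the rank bound of Lemma \ref{lem:pert} and both parts of Theorem \ref{thm:bulk}, and let $\epsilon\to0$.
\end{proof}

\section{Proof of the results in Section \ref{sec:II}}\label{app:C}

\subsection{Proof of Theorem \ref{thm:dist} and Corollary \ref{cor:smooth}}

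\begin{proof}[\bf Proof of Theorem \ref{thm:dist}]
We use the central limit theorem for quadratic forms \cite[Section 7]{BY}. It applies to i.i.d.\ entries with four moments and a symmetric $\Sigma$ of bounded norm for which $p^{-1}\tr\Sigma^2$ and $p^{-1}\sum_a\Sigma_{aa}^2$ converge. It shows that $r_1$ converges in law to $\mathcal N(0,\varsigma^2)$, so the law of $u_1$ tends to $\mu$. By \eqref{eq:split},
\[
\Delta_{12}=\delta(u_1,u_2)-2s_{12}+2p^{-1/4}(\zeta_1-\zeta_2)^\top O^\top(y_1-y_2).
\]
The last term is $O_{\Pb}(p^{-1/4})$. By Lemma \ref{lem:indep}, $\Delta_{12}$ and $\delta(u_1,u_2)-2s_{12}$ converge jointly in law to the same random variable, which has a density. The continuous mapping theorem gives $f(\Delta_{12})-F(u_1,u_2,s_{12})\to0$ in probability. Fatou's lemma gives $F\in L^2(\Lambda)$, and the other conditions of Definition \ref{def:adm} are clear.

Now let the entries be sub-Gaussian and $\zeta_1$ bounded. The Hanson--Wright and Hoeffding inequalities give $\Pb(|\Delta_{12}|>t)\le C\exp(-c\min\{t^2,t\sqrt p\})$. So each fixed exponential moment of $\Delta_{12}$ is bounded for large $p$.
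\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:smooth}]
Let $P$ be the Taylor polynomial of $f$ of degree $\ell-1$ at $2\tr\Sigma/p$, a point that tends to $t_0$. The matrix equals
\[
\big(P(\|x_i-x_j\|^2/p)\big)_{i,j}+(f(0)-P(0))I+p^{-\ell/2}\Wb,
\]
where $\Wb$ has zero diagonal. The matrix of squared distances has rank at most $p+2$, so the first term has rank $O(p^{\ell-1})=o(n)$. By Taylor's formula,
\[
|\Wb(1,2)|\le C|\Delta_{12}|^\ell,\qquad \Wb(1,2)=f^{(\ell)}(t_0)\Delta_{12}^\ell/\ell!+o_{\Pb}(1).
\]
Thus $\Wb$ is admissible with profile $f^{(\ell)}(t_0)(\delta-2s)^\ell/\ell!$, which has the stated $a_\ell$ and $b$. Since $n/p^\ell\to\gamma/\ell!$, Theorem \ref{thm:bulk} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:knn}}

\begin{proof}
The function $N(u,t)$ is jointly continuous, and it is strictly increasing and Lipschitz in $t$. So $t(u)$ is well defined and continuous. For fixed $t$, apply Theorem \ref{thm:dist} and Lemma \ref{lem:deg} to the kernel $1_{(-\infty,t)}$. This gives
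\[
n^{-1}\#\{l\ne1:\Delta_{1l}<t\}-N(u_1,t)\to0\quad\text{in probability}.
\]
By monotonicity, the convergence is uniform for $t$ in compact sets. Since $\Delta_{12}$ is tight, we may insert $t=\Delta_{12}$.

The limiting law of $N(u_1,\Delta_{12})$ has no atoms. Hence the event that $2$ is a neighbor of $1$ agrees with $\{\delta(u_1,u_2)-2s_{12}<t(u_1)\}$ outside a set of vanishing probability. The same holds with $1$ and $2$ exchanged. So $\Wb(1,2)=F(u_1,u_2,s_{12})$ with probability tending to one. The discontinuities of $F$ lie in the null set $\{s=\vartheta(u,v)\}$, and $\Wb$ is bounded. Thus $\Wb$ is admissible.

The coefficients follow from $(\Phi'h_{k-1})'=-\sqrt k\,\Phi'h_k$. Finally, $\mathbf D(i,i)\ge\mathsf k$, and $\fd\ge\omega$ is continuous. So the normalized matrix has bounded entries, and Lemma \ref{lem:deg} identifies its profile.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}

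\begin{proof}
Fix $A>0$, and call $j$ a \emph{hub} if $\|x_j\|^2\le p-A\sqrt p$. Deleting all edges at hubs is a perturbation of rank at most $(2\Phi(-A/\sqrt2)+o_{\Pb}(1))n$. Let $\mathcal E$ be the event that $2$ is a neighbor of $1$. The remaining matrix has mean squared Frobenius norm at most $2n\mathsf k\,\Pb(2\text{ is not a hub}\mid\mathcal E)$. As $A$ is arbitrary, Lemma \ref{lem:pert} reduces the claim to showing that this conditional probability tends to $0$.

By symmetry, $\Pb(\mathcal E\mid x_1)=\mathsf k/(n-1)$. So we may condition on $x_1$ and assume that $\|x_1\|^2/p\to1$. Rotate $x_1$ onto the first axis and write $x_2=(g,g')$ with $g\in\R^2$. Then $\|x_2-x_1\|^2=U+V$, where $U=\|g'\|^2$ and $V=\|g-\|x_1\|e_1\|^2$ are independent. The event $\|g\|^2>A\sqrt p$ has probability $e^{-A\sqrt p/2}=o(1/n)$. It therefore suffices to show that $\Pb(U>p-2A\sqrt p\mid\mathcal E)\to0$.

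The density of $V$ is proportional to $e^{-v/2}I_0(\|x_1\|\sqrt v)$. It is log-concave, because $I_0(\sqrt x)=\prod_l(1+x/j_l^2)$, where the $j_l$ are the positive zeros of the Bessel function $J_0$. Hence the law of $U$ given $U+V=t$ has a monotone likelihood ratio in $t$. In particular,
\[
\psi(t)=\Pb(U>p-2A\sqrt p\mid U+V=t)
\]
is nondecreasing. Given $U+V$, the event $\mathcal E$ is independent of $U$.

Let $t_\epsilon$ be the $\epsilon$-quantile of $U+V$. Given $\mathcal E$, the quantile level of $U+V$ has mean at most $\mathsf k/n$. By Markov's inequality and monotonicity,
\[
\Pb(U>p-2A\sqrt p\mid\mathcal E)\le\frac{\mathsf k}{\epsilon n}+\Pb\big(U>p-2A\sqrt p\mid t_\epsilon\le U+V\le t_{2\epsilon}\big).
\]
The pair $(U-p,\,V-\|x_1\|^2)/\sqrt p$ converges in law to independent $\mathcal N(0,2)$ and $\mathcal N(0,4)$ variables. Given that their sum is $t$, the first has law $\mathcal N(t/3,4/3)$. So the right side tends to $0$ when $n\to\infty$ and then $\epsilon\to0$.
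\end{proof}

\end{document}
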